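\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bJ}{\bar J}
\newcommand{\bth}{\bar\theta}
\newcommand{\vd}[1]{\frac{\delta #1}{\delta J}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
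\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conservation laws of effective strings]{Conservation laws of effective strings and the rigidity of the Nambu--Goto action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nambu--Goto action is the leading term in the low energy description of a long relativistic string, and it has infinitely many local conservation laws. Lorentz invariance allows infinitely many higher derivative corrections to it. We determine which of the corrected actions are classically integrable, to all orders and in every dimension $D\ge3$. We prove that an action with a single conservation law beyond those of the Poincar\'e group is the Nambu--Goto action, up to a local field redefinition and a total derivative. More precisely, the first correction that cannot be removed destroys all the higher conservation laws at its own order. For $D\ge4$, we prove the corresponding result for translation invariant currents in the presence of any number of additional massless scalars, such as a worldsheet axion.
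\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

A long relativistic string, for example a confining flux tube, sweeps out a timelike surface in $D$-dimensional Minkowski space. At large distances its action is a formal series
$$
\int\left(1+\eps^2c_1R+\eps^4c_2R^2+\ldots\right)dA,
$$
where $R$ is the scalar curvature of the surface, $\eps$ is the string length, and the dots stand for all other invariants of the second fundamental form and its derivatives \cite{AD12,DFG12,AK13}.

\medskip

The leading term is the Nambu--Goto action. Its extremals are sums of a left-moving and a right-moving null curve, and every local functional of either curve is conserved (see \cite{Bak93} for related infinite symmetry algebras). Is any other action of this family integrable? If the nonlinearly realized Lorentz symmetry is not imposed, there are many integrable deformations, such as those of Smirnov and Zamolodchikov \cite{SZ17}. The problem is whether integrability and Lorentz symmetry can be kept together.

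\medskip

This problem has been studied mainly through scattering amplitudes. Cooper, Dubovsky, Gorbenko, Mohsen and Storace \cite{CDGMS15} showed that, without additional massless fields, particles are produced at one loop unless $D=3$ or $D=26$. Dubovsky and Gorbenko \cite{DG16} argued that Poincar\'e symmetry and purely elastic scattering single out the Nambu--Goto phase shift, and they proposed an integrable model in $D=4$ with a worldsheet axion. Individual corrections have also been examined. Aharony and Komargodski \cite{AK13} observed that the lowest correction for $D>3$ breaks integrability, and the lowest correction for $D=3$ is discussed in \cite{CCDH18}.

\medskip

These arguments either assume elastic scattering or concern one operator, and they do not determine the conservation laws of a general action. For massive particles, higher conserved charges force elastic scattering \cite{Par80}, but for massless particles this implication fails at tree level \cite{HLT19}. The charges of the Nambu--Goto string contain many different commuting families, including the Riemann and KdV hierarchies. A correction could a priori preserve any one of these families, or only finitely many charges. To our knowledge, this has not been excluded in any dimension.

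\medskip

In this paper we solve the classical problem. In Theorem~\ref{thm:main} we prove that \emph{a Lorentz invariant action is either equivalent to the Nambu--Goto action, or has no translation invariant conservation laws other than the momenta}. Nothing is assumed about scattering, or about the spin or the order of a conservation law. For $D\ge4$ the theorem allows any number of additional scalars, provided that the leading term is the Nambu--Goto action for all the fields together. Without additional scalars, Theorem~\ref{thm:poincare} extends the result to currents depending polynomially on the coordinates: only the Poincar\'e currents remain. Both results follow from Theorem~\ref{thm:first}, which shows that the higher conservation laws are lost at the order of the first nontrivial correction.

\medskip

The proof has two steps. We first bring the action to a normal form, in which the leading correction is a Lorentz invariant element of the completed tensor product of the spaces of left-moving and right-moving local functionals. A left-moving charge can survive only if it commutes with all the left factors of this element, and these factors span a representation of the Lorentz algebra. We then show that such a representation has trivial centralizer (Theorem~\ref{thm:centralizer}). The reason is that a finite Lorentz transformation creates a pole in a polynomial density, at a position that can be varied. Taking the residue at this pole turns the conservation of integrals into a pointwise identity.

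\medskip

Section~\ref{sec:prelim} contains the definitions and describes the conservation laws and symmetries of the Nambu--Goto string. In Section~\ref{sec:centralizer} we prove the theorem on centralizers. In Section~\ref{sec:main} we deduce the classification and give examples.

\medskip

\noindent{\bf Notation and conventions.}
\begin{itemize}
\item We work over $\C$, so real actions are a special case. On $\C^N$ we use the bilinear form $b\cdot c=\sum b^ic^i$, and we write $|b|^2:=b\cdot b$.

\item The target space is $\M=\C^{N+2}$, with coordinates $X=(x^+,x^-,\phi^1,\ldots,\phi^N)$ and quadratic form $X\cdot X=-2x^+x^-+|\phi|^2$.

\item We fix $D$ such that
$$
4\le D\le N+2\qquad\text{or}\qquad D=N+2=3,
$$
and we denote by $\fg$ the Lorentz algebra of the first $D$ coordinates. The remaining $N+2-D$ coordinates are the additional scalars.

\item $L^\dagger$ denotes the formal adjoint of a matrix differential operator $L$.
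\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Effective actions and their conservation laws}

We describe the surface as a graph $\phi=\phi(x^+,x^-)$ and use the formal calculus of variations (see e.g.\ \cite{Olv93}).

\begin{itemize}
\item Let $\cR:=\C[[\phi^i_+,\phi^i_-]][\phi^i_\alpha:|\alpha|\ge2]$, where $\phi^i_\alpha$ are the partial derivatives of $\phi^i$. We give $\phi^i_\alpha$ the \emph{weight} $|\alpha|-1$ and denote by $\cR_k$ the part of weight $k$. The total derivatives $D_\pm$ raise the weight by one.

\item Let $\Omega=\bigoplus\Omega^p$ be the algebra of forms in $dx^+,dx^-$ with coefficients in $\cR$, with the differential $d=dx^+\wedge D_++dx^-\wedge D_-$. Its elements are translation invariant, and it contains the components of $dX$. Allowing polynomial dependence on $X$ gives the algebra $\Omega[X]$.

\item For $V\in\cR[X]\otimes\M$, there is a unique continuous derivation $\delta_V$ of $\Omega[X]$ that commutes with $d$ and satisfies $\delta_VX=V$. We have $[\delta_V,D_a]=-\sum_{b=\pm}(D_aV^b)D_b$. If $dV$ does not depend on $X$, then $\delta_V$ preserves $\Omega$.

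\item For $\lambda\in\Omega^2$, integration by parts gives
\begin{equation}\label{eq:variation}
\delta_V\lambda=V\cdot\cE(\lambda)+d\,\vartheta_\lambda(V).
\end{equation}
Here $\vartheta_\lambda$ is a linear differential operator with coefficients in $\Omega^1$, and
$$
V\cdot\cE(\lambda)=\sum_i(V^i-V^+\phi^i_+-V^-\phi^i_-)E_i(\lambda)\,dx^+\wedge dx^-,
$$
where $E_i(\lambda)$ are the Euler--Lagrange expressions.
\end{itemize}

The Nambu--Goto Lagrangian is the area form
$$
\lambda_0:=\sqrt{(1-\phi_+\cdot\phi_-)^2-|\phi_+|^2|\phi_-|^2}\;dx^+\wedge dx^-.
$$

\begin{definition}\label{def:action}{\ }
\begin{enumerate}
\item An \emph{effective action} is a series $\lambda=\lambda_0+\sum_{k\ge1}\eps^k\lambda_k$, where $\lambda_k\in\Omega^2$ has weight $k$.

\item It is \emph{Lorentz invariant} if for each $M\in\fg$ there is $V_M\in MX+\eps\,\cR[[\eps]]\otimes\M$ such that $\delta_{V_M}\lambda\in d\Omega^1[[\eps]]$.

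\item A \emph{field redefinition} is a substitution $\phi^i\mapsto\phi^i+\sum_{k\ge1}\eps^kF^i_k$ with $F^i_k\in\cR_{k-1}$. Two actions are \emph{equivalent} if they agree modulo $d\Omega^1[[\eps]]$ after a field redefinition.

\item Let $\cI_\lambda\subset\cR[[\eps]]$ be the $\eps$-adically closed ideal generated by all $D_\alpha E_i(\lambda)$. A \emph{conserved current} is a form $j\in\Omega^1[[\eps]][X]$ with $dj=0$ modulo $\cI_\lambda$. It is \emph{trivial} if, modulo $\cI_\lambda$, it lies in $d\big(\cR[[\eps]][X]\big)$. It is \emph{translation invariant} if $j\in\Omega^1[[\eps]]$.
\end{enumerate}
Lorentz invariance and conservation \emph{modulo $\eps^{k+1}$} are defined by imposing the same conditions up to $O(\eps^{k+1})$.
\end{definition}

\begin{remark}\label{rem:definition}{\ }
\begin{enumerate}
\item Actions built from curvature invariants satisfy $\delta_{MX}\lambda=0$. The definition also admits terms that are invariant only up to a total derivative. An example is the axion coupling $d\phi^3\wedge\varpi$ of \cite{DG16}, where $D=4$ and $\varpi$ is the connection form of the normal bundle in space-time. As in \cite{AD12,AK13}, the Lorentz transformations may receive corrections. We do not require the corrected transformations to close into an algebra.

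\item A field redefinition $\Phi$ is an automorphism that commutes with $d$ and is the identity modulo $\eps$. It maps $\cI_\lambda$ onto $\cI_{\Phi\lambda}$, since $E(\Phi\lambda)$ is obtained from $\Phi E(\lambda)$ by applying an operator of the form $1+O(\eps)$. Hence it maps conserved currents to conserved currents. It also preserves Lorentz invariance, because $\Phi\delta_{V_M}\Phi^{-1}$ sends $X$ into $MX+\eps\,\cR[[\eps]]\otimes\M$.
\end{enumerate}
\end{remark}

For constant $V$ we have $\delta_V\lambda=0$, and we write $\vartheta_\lambda(V)=V\cdot p$. By \eqref{eq:variation}, the components of $p=\sum\eps^kp_k$ are conserved currents, called the \emph{momenta}. We choose $\vartheta_\lambda$ so that $p_k$ has weight $k$. Similarly, if $\delta_{V_M}\lambda=d\beta_M$, then
\begin{equation}\label{eq:angular}
\vartheta_\lambda(V_M)-\beta_M\in(MX)\cdot p+\Omega^1[[\eps]]
\end{equation}
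is conserved. These currents and the momenta are the \emph{Poincar\'e currents}.

\subsection{The Nambu--Goto string in a null frame}

Define $J,\bJ\in\cR_0^N$ as the solutions without constant term of
$$
J=\phi_++\tfrac12|J|^2\phi_-,\qquad \bJ=\phi_-+\tfrac12|\bJ|^2\phi_+.
$$
The vectors $e:=(1,\frac12|J|^2,J)$ and $\bar e:=(\frac12|\bJ|^2,1,\bJ)$ are null and tangent to the surface. So there is a basis $\theta,\bth$ of $\Omega^1$ such that
\begin{equation}\label{eq:frame}
dX=e\,\theta+\bar e\,\bth,\qquad\lambda_0=g\,\theta\wedge\bth,\qquad g:=-e\cdot\bar e=1-J\cdot\bJ+\tfrac14|J|^2|\bJ|^2.
\end{equation}
Define derivations $\p,\bp$ of $\cR$ by $d=\theta\,\p+\bth\,\bp$, and put $J^{(n)}:=\p^nJ$, $\bJ^{(n)}:=\bp^n\bJ$. The variation of the area is
$$
\delta_V\lambda_0=-(e\cdot\bp V+\bar e\cdot\p V)\,\theta\wedge\bth=dV\wedge(e\,\theta-\bar e\,\bth),
$$
with the vector indices contracted. Thus we can take
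\begin{equation}\label{eq:eom}
p_0=e\,\theta-\bar e\,\bth,\qquad\cE(\lambda_0)=-dp_0=-2\,d(e\,\theta)=2\,d(\bar e\,\bth).
\end{equation}
Let $\cI\subset\cR$ be the ideal generated by all $D_\alpha E_i(\lambda_0)$, and let $\cB:=\cR/\cI$. From now on, \emph{on shell} means modulo $\cI$.

\begin{lemma}\label{lem:shell}{\ }
\begin{enumerate}
\item The algebra $\cR$ is freely generated over $\C[[J,\bJ]]$ by the elements $D_\alpha E_i(\lambda_0)$ and the components of $J^{(n)},\bJ^{(n)}$, $n\ge1$.
\item For any effective action $\lambda$, the reduction of $\cI_\lambda$ modulo $\eps$ is $\cI$, and $\eps y\in\cI_\lambda$ implies $y\in\cI_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\cR_0=\C[[J,\bJ]]$. Each listed element of weight $k\ge1$ is an $\cR_0$-linear combination of the variables $\phi^i_\alpha$ of weight $k$, plus a polynomial in the variables of lower weight. At $\phi_\pm=0$ these linear combinations are $2\phi^i_{+-\alpha}$, $\phi^i_{+\cdots+}$ and $\phi^i_{-\cdots-}$. So the change of generators is triangular with invertible diagonal blocks.

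2. Consider the continuous endomorphism of $\cR[[\eps]]$ that sends $D_\alpha E_i(\lambda_0)$ to $D_\alpha E_i(\lambda)$ and fixes $\eps$, $\cR_0$ and the other generators. It is the identity modulo $\eps$, hence an automorphism. It maps $\cI[[\eps]]$ onto $\cI_\lambda$, and both claims follow.
\end{proof}

By \eqref{eq:eom}, on shell we have $d\theta=d\bth=0$ and $\bp J=\p\bJ=0$. In particular, $\p$ and $\bp$ commute on $\cB$, the first acting only on the variables $J^{(n)}$ and the second only on $\bJ^{(n)}$. We introduce notation for the left-moving variables; bars will denote the right-moving copies.

\begin{itemize}
\item $\cA:=\C[J,J',J'',\ldots]$, and $\cF:=\cA/\p\cA$ is the space of \emph{local functionals}. We keep the constants in $\cF$, and we denote a density and its class by the same letter. Allowing power series in $J$ gives $\widehat\cA$ and $\widehat\cF$.

\item A monomial of weight $a$ with $n$ factors has \emph{spin} $a+n-1$. Let $\cF_a$ be the part of weight $a$, and let $\cF^{(s)}$ be the part of spin $s$, which is finite dimensional. A linear density of positive weight is a total derivative, so
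\begin{equation}\label{eq:spins}
\cF_a\subset\bigoplus_{s\ge2}\cF^{(s)}\qquad\text{for }a\ge1.
\end{equation}

\item $\cP\subset\cF$ is the span of the components of $e$, that is, of $1$, $J^i$ and $|J|^2$.

\item For $Y\in\cA^N$, let $\p_Y:=\sum_n(\p^nY)\cdot\frac{\p}{\p J^{(n)}}$. This derivation commutes with $\p$ and acts on $\cF$. The \emph{linearization} of $f$ is the differential operator $L_f$ with $L_f(Y)=\p_Yf$. The variational derivative is $\vd f=L_f^\dagger(1)$, and we put $Y_f:=\p\vd f$.
\end{itemize}

We will use three standard facts \cite{Olv93}. The kernel of $\vd{}$ on $\cA$ is $\C+\p\cA$. The linearization of a variational derivative is self-adjoint. Finally,
\begin{equation}\label{eq:cosymmetry}
\vd{}\,\p_Yf=\p_Y\vd f+L_Y^\dagger\vd f.
\end{equation}

Let $H^p$ be the cohomology of the on-shell complex $\Omega/\cI\Omega$, and let $H^2_k$ be the part of $H^2$ of weight $k$.

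\begin{lemma}\label{lem:cohomology}
We have
$$
H^0=\C,\qquad H^1=\widehat\cF\,\theta\oplus\widehat{\bar\cF}\,\bth,\qquad H^2_k=\bigoplus_{a+b=k}\cF_a\,\widehat\otimes\,\bar\cF_b,
$$
where $f\otimes\bar f$ is the class of $f\bar f\,\theta\wedge\bth$, and the tensor product is completed with respect to the number of factors.
\end{lemma}
\begin{proof}
The on-shell complex is the completed tensor product of the complexes $\p\colon\cA\to\cA\theta$ and $\bp\colon\bar\cA\to\bar\cA\bth$. Each is a direct sum of finite dimensional complexes, indexed by the weight and the number of factors. The kernel of $\p$ is $\C$ and its cokernel is $\cF$. Now apply the K\"unneth formula to each pair of summands.
\end{proof}

\subsection{Symmetries of the Nambu--Goto string}

\begin{lemma}\label{lem:symmetry}
Suppose that $dV\in\Omega^1\otimes\M$ and that on shell
$$
dV=\Big(\zeta\cdot\frac{\p e}{\p J}+\mu e\Big)\theta+\Big(\bar\zeta\cdot\frac{\p\bar e}{\p\bJ}+\bar\mu\bar e\Big)\bth,
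$$
where $\zeta,\mu$ depend only on the left-moving variables and $\bar\zeta,\bar\mu$ only on the right-moving ones. Then $\delta_V$ preserves $\cI$, and on shell
$$
\delta_VJ=\zeta,\qquad\delta_V\theta=\mu\theta,\qquad\delta_V\bJ=\bar\zeta,\qquad\delta_V\bth=\bar\mu\bth.
$$
In particular, $[\delta_V,\p]=-\mu\p$ and $[\delta_V,\bp]=-\bar\mu\bp$ on $\cB$.
\end{lemma}
\begin{proof}
Applying $\delta_V$ to the first equation in \eqref{eq:frame} gives a square linear system for $\delta_VJ$, $\delta_V\bJ$ and the coefficients of $\delta_V\theta$, $\delta_V\bth$. Its matrix is invertible at $J=\bJ=0$, so the stated formulas are its only solution over $\cB$. It follows that $\delta_V(e\theta)$ is on shell a left-moving form, hence closed. By \eqref{eq:eom}, $\delta_VE_i(\lambda_0)\in\cI$, and the formula for $[\delta_V,D_a]$ gives $\delta_V\cI\subset\cI$. The last claim holds because $\delta_V$ commutes with $d$.
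\end{proof}

The lemma applies to $V=MX$, $M\in\fg$, because $Me$ is tangent to the light cone at $e$. Thus $M$ acts on $\cF$ by $f\mapsto\delta_{MX}f+\mu f$, similarly on $\bar\cF$, and on $H^2$ by the sum of the two actions. We need the following elements, where $b\in\C^{D-2}\subset\C^N$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
M&MX&\zeta&\mu\\ \hline
B&(-x^+,\,x^-,\,0)&J&-1\\
T_b&(0,\,b\cdot\phi,\,x^+b)&b&0\\
K_b&(b\cdot\phi,\,0,\,x^-b)&\frac12|J|^2b-(b\cdot J)J&b\cdot J
\end{array}
\end{equation}
The boost $B$ acts on $\cF^{(s)}$ by $s$ and on $\bar\cF^{(s)}$ by $-s$. Applying the matrix $\exp K_b$ to $e\theta$, we find that, as a power series in $b$,
\begin{equation}\label{eq:finite}
\exp(K_b)f=\omega\cdot f\Big|_{J^{(n)}\mapsto(\omega^{-1}\p)^n\left(\omega^{-1}(J+\frac12|J|^2b)\right)},\qquad\omega:=1+b\cdot J+\tfrac14|b|^2|J|^2.
\end{equation}

Next we make the Noether correspondence explicit, using the classical Poincar\'e--Cartan form. For $f\in\widehat\cA$ put
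$$
\pi_n:=\sum_{l\ge0}(-\p)^l\frac{\p f}{\p J^{(n+l)}},\qquad\gamma:=\pi_0=\vd f,\qquad h:=f-\sum_{n\ge1}\pi_n\cdot J^{(n)},
$$
$$
\Theta_f:=h\,\theta+\sum_{n\ge0}\pi_{n+1}\cdot dJ^{(n)},\qquad V_f:=(0,\;J\cdot\gamma-h,\;\gamma).
$$

\begin{lemma}\label{lem:noether}{\ }
\begin{enumerate}
\item On shell $\Theta_f=f\theta$, and in $\Omega^2$ we have $d\Theta_f=-\frac12V_f\cdot\cE(\lambda_0)$.
\item The derivation $\delta_{V_f}$ preserves $\cI$ and acts on $H^2$ as $\p_{Y_f}\otimes1$.
\item If $f\in\cF$ satisfies $J\cdot Y_f=0$, then $f\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. On shell $dJ^{(n)}=J^{(n+1)}\theta$, which gives the first claim. Since $\frac{\p f}{\p J^{(n)}}=\pi_n+\p\pi_{n+1}$, we have
\begin{equation}\label{eq:dh}
dh=\gamma\cdot dJ+\sum_{n\ge0}\left(\p\pi_{n+1}\cdot dJ^{(n)}-\p J^{(n)}\cdot d\pi_{n+1}\right).
\end{equation}
For all $P,Q\in\cR$ we have $(\p P\,dQ-\p Q\,dP)\wedge\theta=-dP\wedge dQ$. Therefore
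$$
d\Theta_f=h\,d\theta+\gamma\cdot dJ\wedge\theta=V_f\cdot d(e\theta),
$$
and we apply \eqref{eq:eom}.

2. By \eqref{eq:dh}, $\p h=\gamma\cdot J'$, so
\begin{equation}\label{eq:JY}
\p(J\cdot\gamma-h)=J\cdot Y_f.
\end{equation}
Hence on shell $dV_f=(0,J\cdot Y_f,Y_f)\,\theta$. Lemma~\ref{lem:symmetry} applies with $\zeta=Y_f$ and $\mu=\bar\zeta=\bar\mu=0$.

3. If $f$ is a monomial of weight $a$ with $n$ factors, integration by parts gives $J\cdot\gamma=nf$ and $h=(1-a)f$ in $\cF$. So $J\cdot\gamma-h=Bf$ in $\cF$ for every $f$. If $J\cdot Y_f=0$, then $Bf$ is a constant by \eqref{eq:JY}. Thus $f\in\cF^{(-1)}\oplus\cF^{(0)}\subset\cP$.
\end{proof}

\section{Lorentz invariant spaces of local functionals and their centralizers}\label{sec:centralizer}

This section is devoted to the following algebraic statement.

\begin{theorem}\label{thm:centralizer}
Let $W\subset\bigoplus_{s\ge1}\cF^{(s)}$ be a nonzero $\fg$-invariant subspace. If $f\in\cF$ satisfies $\p_{Y_f}W=0$, then $f\in\cP$.
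\end{theorem}

\subsection{A family of densities with a moving pole}

Suppose first that $N\ge2$, so that $D\ge4$. Let $b,c=\frac1{\sqrt2}(1,\pm i,0,\ldots,0)$, and put
$$
u:=b\cdot J,\qquad v:=c\cdot J,\qquad q:=\sum_{i\ge3}(J^i)^2.
$$
Then $|b|^2=|c|^2=0$, $b\cdot c=1$ and $|J|^2=2uv+q$. In the coordinates $u,v,J^3,\ldots,J^N$ we have $T_c=\frac{\p}{\p u}$ and $T_b=\frac{\p}{\p v}$. If $N=1$, we put $u:=J$, $b:=2$ and $c:=1$.

\begin{lemma}\label{lem:injective}
The operators $K_b$ and $K_c$ are injective on $W$.
\end{lemma}
\begin{proof}
It suffices to treat $K_b$: for $N\ge2$ the roles of $b$ and $c$ are symmetric, and for $N=1$ the two operators are proportional. By \eqref{eq:table}, the operator $H:=[K_b,T_c]$ satisfies $[H,K_b]=2K_b$ and $[H,T_c]=-2T_c$. We claim that $H$ is diagonalizable on $W$ with positive eigenvalues.

For $N=1$ this is clear, since $H=2B$. For $N\ge2$, consider a monomial of weight $a$, with $n_1$ factors of the form $u^{(l)}$ and $n_2$ factors of the form $(J^i)^{(l)}$, $i\ge3$. By \eqref{eq:table}, $H$ multiplies it by $a+2n_1+n_2-1$. So the nonpositive eigenspaces of $H$ in $\cF$ are spanned by the monomials $v^m$ and $v^mJ^i$, $i\ge3$, as $v^mv'$ is a total derivative. A suitable power of $T_b$ maps any nonzero combination of these monomials to a nonzero element of $\cF^{(-1)}\oplus\cF^{(0)}$. Hence $W$ contains no such combination, and the claim follows.

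If $K_b$ were not injective, it would kill an eigenvector of $H$ in $W$. Since $T_c$ is locally nilpotent, this vector would generate a finite dimensional $\mathfrak{sl}_2$-module. The trace of $H$ on this module is zero, which contradicts the claim.
\end{proof}

Let $\cK$ be the field of fractions of $\cA$, and let $\cL:=\cK(\tau)$. Here and below, $\tau$, $t$ and $z=-1/t$ are indeterminates killed by all our derivations. Fix a density $w$ of a nonzero element of $W$, and define
\begin{align*}
&F:=\exp(tK_b)w,&&U:=u,&&\text{if }N=1,\\
&F:=\exp(tK_b+\tau K_c)w,&&U:=u+\tfrac12qy,\quad y:=\frac{\tau}{1+\tau v},&&\text{if }N\ge2.
\end{align*}
By \eqref{eq:finite}, $F\in\cA[t,\tau,\omega^{-1}]$, where $\omega=(1+tU)^2$ for $N=1$ and $\omega=(1+\tau v)(1+tU)$ for $N\ge2$. We regard $F$ as an element of $\cL(z)$.

The operators $K_b$ and $K_c$ commute. By Lemma~\ref{lem:injective}, every Taylor coefficient of $F$ in its parameters represents a nonzero element of $W$, and so has nonzero variational derivative. Therefore $\vd F$ is not a polynomial in $t$, and
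\begin{equation}\label{eq:pole}
\vd F\ \text{ has a pole at }z=U.
\end{equation}
Expanding in the parameters again, we see that for any $Y\in\cA^N$
\begin{equation}\label{eq:conserved}
\p_YW=0\quad\Longrightarrow\quad\vd{}\,\p_YF=0.
\end{equation}

\subsection{The residue}

Put $\nabla:=\frac1{U'}\p$. For $\rho\in\cL$ and $Y\in\cA^N$, define a row of differential operators and a derivation of $\cL$ by
$$
r_\rho:=L_\rho-(\nabla\rho)L_U,\qquad\widetilde Y:=\p_Y-(\p_YU)\nabla.
$$
Then $r_\rho(Y)=\widetilde Y\rho$ is the variation of $\rho$ at a fixed value of $U$. Both $[\p_Y,\nabla]$ and $[(\p_YU)\nabla,\nabla]$ equal $-\nabla(\p_YU)\,\nabla$, so
\begin{equation}\label{eq:commute}
[\widetilde Y,\nabla]=0,\qquad r_{\nabla\rho}=\nabla\circ r_\rho.
\end{equation}
Since $L_U$ has order zero, $r_\rho=0$ implies $\rho\in\C(J,\tau)$.

If $G\in\cL(z)$ has principal part $\sum_{n\ge0}G_n(U-z)^{-n-1}$ at $z=U$, we set
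$$
\res G:=\sum_{n\ge0}\frac1{n!}\nabla^n\Big(\frac{G_n}{U'}\Big)\in\cL.
$$
The next lemma rests on Hermite's reduction of the order of a pole.

\begin{lemma}\label{lem:residue}
Let $G\in\cL(z)$ and $\rho=\res G$.
\begin{enumerate}
\item $\vd G$ is regular at $z=U$ if and only if $r_\rho=0$.
\item If $\vd{}\,\p_YG=0$, then $r_{\widetilde Y\rho}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G_1\sim G_2$ if $G_1-G_2$ is the sum of a total derivative and a function regular at $z=U$. This relation is preserved by $\p_Y$, and it implies that $\vd{}(G_1-G_2)$ is regular at $z=U$. For $P\in\cL$ and $n\ge1$, differentiating $P(U-z)^{-n}$ gives
$$
\frac{PU'}{(U-z)^{n+1}}\sim\frac1n\,\frac{(\nabla P)U'}{(U-z)^n}.
$$
Hence $G\sim G_\rho:=\rho\,U'/(U-z)$. By the Leibniz rule,
\begin{equation}\label{eq:linearization}
L_{G_\rho}=\frac{U'}{U-z}\,r_\rho+\p\circ\frac{\rho}{U-z}\,L_U.
\end{equation}
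Thus $\vd{G_\rho}=r_\rho^\dagger\big(\frac{U'}{U-z}\big)$. If $r_\rho$ is nonzero of order $m$, this vector has a pole of order exactly $m+1$, which proves Part 1. Equation \eqref{eq:linearization} also gives $\p_YG\sim G_{\widetilde Y\rho}$, and Part 2 follows by applying Part 1 to $G_{\widetilde Y\rho}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:centralizer}}

Let $Y:=Y_f$, $\rho:=\res F$ and $\rho_1:=\widetilde Y\rho$. By \eqref{eq:pole}, \eqref{eq:conserved} and Lemma~\ref{lem:residue},
\begin{equation}\label{eq:key}
r_\rho\ne0,\qquad r_{\rho_1}=0.
\end{equation}
It is enough to prove that
\begin{equation}\label{eq:goal}
J\cdot Y=\xi\,J\cdot J'\quad\text{for some }\xi\in\C,
\end{equation}
because Part 3 of Lemma~\ref{lem:noether} then gives $f-\frac\xi2|J|^2\in\cP$.

\medskip

\underline{The case $N=1$.} If $\rho$ did not involve derivatives of $u$, we would have $r_\rho=0$. So $\rho$ has differential order $m\ge1$. If $Y$ had order $n\ge2$, then
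$$
\rho_1=\sum_{l\le m}\frac{\p\rho}{\p u^{(l)}}\,\p^lY-Y\nabla\rho
$$
would depend on $u^{(m+n)}$, contrary to \eqref{eq:key}. Therefore $Y$ is a total derivative of order at most one, that is, $Y=\xi(u)u'$ with $\xi$ a polynomial.

Suppose that $\xi$ is not constant. The space of all $Z\in\cA$ with $\p_ZW=0$ contains $u'$ and $Y$. It is stable under $\frac{\p}{\p u}$, since $W$ is, and so it contains $uu'$. By \eqref{eq:cosymmetry}, the variational derivative $\psi$ of any element of $W$ then satisfies $(\p_{uu'}-u\p)\psi=0$.

We now use the triangularity of the Riemann flow on monomials (cf.\ \cite[Lemma~3.2]{LZ06} and \cite[Lemma~2.2]{BR25}). Expanding $\p^n(uu')$, we get
$$
\p_{uu'}-u\p=u'\Big(u'\frac{\p}{\p u'}+\sum_{n\ge2}(n+1)u^{(n)}\frac{\p}{\p u^{(n)}}\Big)+\ldots,
$$
where the omitted terms preserve the degree in $u'$. The operator in brackets multiplies each monomial of positive weight by a positive integer. Looking at the terms of highest degree in $u'$ in the positive weight part of $\psi$, we see that this part vanishes. So $W\subset\C[u]$. Being nonzero and stable under $\frac{\p}{\p u}$, the space $W$ then contains $1$, which has spin $-1$. This contradiction proves \eqref{eq:goal}.

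\medskip

For $N\ge2$, we first show that there is $\xi\in\cK$ such that
\begin{equation}\label{eq:tangent}
\p_Yu=\xi u',\qquad\p_Yv=\xi v',\qquad\p_Yq=\xi q'.
\end{equation}

\underline{Proof of \eqref{eq:tangent} for $N=2$.} Here $q=0$ and $U=u$. So $\rho\in\cK[\tau,(1+\tau v)^{-1}]$, and taking the residue commutes with expansion in $\tau$. The coefficient of $\tau^n/n!$ in $\rho$ is the residue of $\exp(tK_b)K_c^nw$. The variational derivative of this function has a pole at $z=u$, by the argument that gave \eqref{eq:pole}. By Lemma~\ref{lem:residue}, its residue is nonzero.

Thus $\rho$ is not a polynomial in $\tau$, and it has a pole of some order $m\ge1$ at $1+\tau v=0$. If $\widetilde Yv\ne0$, then $\rho_1=\widetilde Y\rho$ has a pole of order $m+1$ there. But $r_{\rho_1}=0$ means in this case that $\rho_1\in\C(u,\tau)$, so $\rho_1$ has no such pole. Hence $\widetilde Yv=0$, which is \eqref{eq:tangent} with $\xi=\p_Yu/u'$.

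\medskip

\underline{Proof of \eqref{eq:tangent} for $N\ge3$.} We have $\cL=\cK(y)$ and $\frac{\p y}{\p v}=-y^2$. So $\cK[y]$ is stable under $\p$, $\p_Y$ and the partial derivatives in the jet variables, and
\begin{equation}\label{eq:quadratic}
U'=u'+\tfrac12q'y-\tfrac12qv'y^2,\qquad\p_YU=\p_Yu+\tfrac12(\p_Yq)y-\tfrac12q(\p_Yv)y^2.
\end{equation}
The polynomial $U'$ is monic and linear in $u'$, hence irreducible in $\cA[y]$. It has degree two in $y$, so by Gauss's lemma it is irreducible in $\cK[y]$. Let $\val$ be the corresponding valuation of $\cL$. Its valuation ring is stable under the same derivations. A nonzero element of $\cA[y]$ that does not involve $u'$ has valuation zero. In particular, $\val U''=0$, and $\val$ vanishes on the nonzero elements of $\C(J,\tau)=\C(J,y)$.

We claim that $\val\nabla^n\rho<0$ for some $n$. Otherwise, all the coefficients of all the operators
$$
r_{\nabla^n\rho}=L_{\nabla^n\rho}-(\nabla^{n+1}\rho)L_U
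$$
would have nonnegative valuation. But by \eqref{eq:commute}, the leading coefficient of $r_{\nabla^n\rho}$ is $(U')^{-n}$ times that of $r_\rho\ne0$. This is a contradiction for large $n$.

Take $\sigma=\nabla^n\rho$ with $\val\sigma=-m<0$. Then $\val\p_Y\sigma\ge-m-1$, and $\val\nabla\sigma=-m-2$ because $\val U''=0$. By \eqref{eq:commute} and \eqref{eq:key},
$$
\p_Y\sigma-(\p_YU)\nabla\sigma=\nabla^n\rho_1\in\C(J,\tau).
$$
Comparing valuations, we obtain $\val\p_YU\ge1$. So the first polynomial in \eqref{eq:quadratic} divides the second one in $\cK[y]$. The quotient $\xi$ has degree zero in $y$, and comparing coefficients gives \eqref{eq:tangent}.

\medskip

\underline{End of the proof for $N\ge2$.} With $\gamma=\vd f$, the operator $L_Y\circ\p=\p\circ L_\gamma\circ\p$ is self-adjoint. By \eqref{eq:tangent}, $Y^i=\xi\,(J^i)'$ for $i=1,2$. Consider the column vector
$$
\nu:=\big(-(J^2)',(J^1)',0,\ldots,0\big)^T.
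$$
Since $\nu\cdot J'=0$, the terms containing $L_\xi$ cancel in $\nu^T\circ L_Y$, and we get
$$
\nu^T\circ L_Y\circ\p\circ\nu=\xi S,\qquad S:=\nu^T\circ\p^2\circ\nu=|\nu|^2\p^2+\ldots.
$$
Both $S$ and $\xi S$ are self-adjoint, so $S\circ\xi=\xi S$. The coefficient of $\p$ gives $2|\nu|^2\xi'=0$, and therefore $\xi\in\C$. Now \eqref{eq:goal} follows from \eqref{eq:tangent} and $|J|^2=2uv+q$. \qed

\section{Conservation laws of Lorentz invariant effective strings}\label{sec:main}

\subsection{The first nontrivial correction}

\begin{lemma}\label{lem:normal}
Every effective action is equivalent either to $\lambda_0$, or to an action of the form
\begin{equation}\label{eq:normal}
\lambda=\lambda_0+\eps^k\lambda_k+O(\eps^{k+1}),\qquad k\ge1,\qquad0\ne[\lambda_k]\in H^2_k.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\lambda=\lambda_0+\eps^k\lambda_k+O(\eps^{k+1})$ and $[\lambda_k]=0$. Integrating by parts, we can write
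$$
\lambda_k=\sum_iF^iE_i(\lambda_0)\,dx^+\wedge dx^-+d\beta,
$$
with $F^i$ and $\beta$ of weight $k-1$. The substitution $\phi^i\mapsto\phi^i-\eps^kF^i$ removes $\lambda_k$ up to $d\beta$. Repeating this step, we either reach \eqref{eq:normal} or obtain an $\eps$-adically convergent sequence of equivalences whose limit takes the action to $\lambda_0$.
\end{proof}

\begin{theorem}\label{thm:first}
Let $\lambda$ be of the form \eqref{eq:normal} and Lorentz invariant modulo $\eps^{k+1}$. If $j=\sum\eps^nj_n\in\Omega^1[[\eps]]$ is conserved modulo $\eps^{k+1}$, then $[j_0]\in H^1$ is a linear combination of the components of $p_0$ and $dX$.
\end{theorem}
\begin{proof}
Put $\ell:=[\lambda_k]$. For $M\in\fg$, the coefficient of $\eps^k$ in $\delta_{V_M}\lambda$ has the form $\delta_{MX}\lambda_k+\delta_Z\lambda_0$ with $Z\in\cR\otimes\M$. It is exact by assumption, and its second term is exact on shell by \eqref{eq:variation}. So $\ell$ is $\fg$-invariant.

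In particular $B\ell=0$, so the left and right spins agree in each term of $\ell$. In each term, at least one of the two weights is positive. By \eqref{eq:spins},
\begin{equation}\label{eq:ell}
\ell\in\prod_{s\ge2}\cF^{(s)}\otimes\bar\cF^{(s)}.
\end{equation}
For $\chi\in\bigoplus_s(\bar\cF^{(s)})^*$ put $w_\chi:=(1\otimes\chi)\ell$. These elements form a nonzero subspace $W\subset\bigoplus_{s\ge2}\cF^{(s)}$. It is $\fg$-invariant, because $Mw_\chi=-w_{\chi\circ M}$.

\medskip

Now consider $j$. The form $j_0$ is closed on shell, so by Lemma~\ref{lem:cohomology} its class is $f\theta+\bar f\bth$ with $f\in\widehat\cF$ and $\bar f\in\widehat{\bar\cF}$. By Lemma~\ref{lem:shell}, after subtracting from $j$ an exact form and an element of $\cI_\lambda\Omega^1$, we may assume that $j_0=\Theta_f+\bar\Theta_{\bar f}$. Lemma~\ref{lem:noether} and its right-moving copy give
$$
dj_0=V\cdot\cE(\lambda_0),\qquad V:=\tfrac12(\bar V_{\bar f}-V_f).
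$$
Write $dj=\alpha+O(\eps^{k+1})$ with $\alpha\in\cI_\lambda\Omega^2$. The form $\alpha-V\cdot\cE(\lambda)$ lies in $\cI_\lambda\Omega^2$ and is divisible by $\eps$, so it lies in $\eps\,\cI_\lambda\Omega^2$ by Lemma~\ref{lem:shell}. Integrating by parts, we find $V'\in\cR[[\eps]]\otimes\M$ such that $(V+\eps V')\cdot\cE(\lambda)$ is exact modulo $\eps^{k+1}$.

The coefficient of $\eps^k$ shows that $V\cdot\cE(\lambda_k)$ is exact on shell. By \eqref{eq:variation}, so is $\delta_V\lambda_k$. By Part 2 of Lemma~\ref{lem:noether}, this means that
\begin{equation}\label{eq:obstruction}
(\p_{Y_f}\otimes1)\ell=(1\otimes\p_{Y_{\bar f}})\ell.
\end{equation}

Decompose $f=\sum_sf_s$ with $f_s\in\cF^{(s)}$. For $s\le0$ we have $f_s\in\cP$ and $Y_{f_s}=0$. For $s\ge1$ the operator $\p_{Y_{f_s}}$ raises the spin by $s$. By \eqref{eq:ell}, the left-hand side of \eqref{eq:obstruction} has only components with positive eigenvalues of $B$, and the right-hand side only components with negative ones. The component with eigenvalue $s\ge1$ reads $(\p_{Y_{f_s}}\otimes1)\ell=0$. Hence $\p_{Y_{f_s}}W=0$, and Theorem~\ref{thm:centralizer} gives $f_s\in\cP$.

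Thus $f\in\cP$, and by symmetry $\bar f\in\bar\cP$. It remains to note that $e\theta=\frac12(dX+p_0)$ and $\bar e\bth=\frac12(dX-p_0)$.
\end{proof}

\begin{remark}
Invariance under the worldsheet boost and the transverse rotations would not be enough. The class $|J'|^2\otimes|\bJ'|^2$ has these symmetries, and it satisfies \eqref{eq:obstruction} with $f=|J^{(n)}|^2$ and $\bar f=0$ for every $n$. It is a deformation of the type introduced in \cite{SZ17}.
\end{remark}

\subsection{The classification}

\begin{theorem}\label{thm:main}
For a Lorentz invariant effective action $\lambda$, exactly one of the following holds.
\begin{enumerate}
\item The action is equivalent to the Nambu--Goto action. It has infinitely many translation invariant conserved currents that are linearly independent over $\C[[\eps]]$ modulo trivial ones.
\item Every translation invariant conserved current is, modulo trivial ones, a $\C[[\eps]]$-linear combination of the momenta.
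\end{enumerate}
\end{theorem}
\begin{proof}
Let us check that $\lambda_0$ has infinitely many independent currents. Let $f\in\bigoplus_{a\ge1}\cF_a$, and suppose that $f\theta=d\beta$ on shell, with $\beta\in\cB[X]$. Give $X$ the weight $-1$, so that $d$ still raises the weight by one. We may then assume that all components of $\beta$ have nonnegative weight. If $\beta$ had degree $m\ge1$ in $X$, its top coefficients would be closed, hence constant, and $\beta$ would have a component of weight $-m$. So $\beta\in\cB$, and $f=0$ by Lemma~\ref{lem:cohomology}. Thus the currents $\Theta_f$, with $f$ in a basis of $\bigoplus_{a\ge1}\cF_a$, are independent. By Remark~\ref{rem:definition}, every action equivalent to $\lambda_0$ has such a family. In particular, the two cases exclude each other.

\medskip

Suppose that $\lambda$ is not equivalent to $\lambda_0$, and let $j\in\Omega^1[[\eps]]$ be conserved. By Lemma~\ref{lem:normal} and Remark~\ref{rem:definition}, an equivalence takes $\lambda$ to a Lorentz invariant action of the form \eqref{eq:normal} without changing $j_0$. By Theorem~\ref{thm:first} and Lemma~\ref{lem:shell},
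$$
j=\xi_0\cdot p+\eta_0\cdot dX+d\beta_0+\eps j'\quad\text{modulo }\cI_\lambda,
$$
where $\xi_0,\eta_0\in\M$, $\beta_0\in\cR$ and $j'\in\Omega^1[[\eps]]$. The current $j'$ is conserved by Part 2 of Lemma~\ref{lem:shell}. Iterating, we obtain
\begin{equation}\label{eq:currents}
j=\xi\cdot p+\eta\cdot dX+d\beta\quad\text{modulo }\cI_\lambda,\qquad\xi,\eta\in\M[[\eps]],\quad\beta\in\cR[[\eps]].
\end{equation}
The last two terms are trivial.
\end{proof}

\begin{theorem}\label{thm:poincare}
Let $D=N+2\ge3$. If a Lorentz invariant effective action is not equivalent to the Nambu--Goto action, then each of its conserved currents is, modulo trivial ones, a $\C[[\eps]]$-linear combination of the Poincar\'e currents.
\end{theorem}
\begin{proof}
We use induction on the degree $m$ of a conserved current $j$ in $X$. The case $m=0$ is Theorem~\ref{thm:main}. Let $m\ge1$. The coefficients of the monomials of degree $m$ in $j$ are conserved, so they have the form \eqref{eq:currents}. After subtracting a trivial current, we may assume that the part of degree $m$ is
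$$
\xi(X)\cdot p+\eta(X)\cdot dX,
$$
where $\xi$ and $\eta$ are homogeneous polynomials of degree $m$ with values in $\M[[\eps]]$.

In $dj$, take the terms of degree $m-1$ in $X$ whose coefficients have weight zero. Neither $d\Omega^1$ nor $\cI_\lambda$ contains terms of weight zero, so $d\xi\wedge p_0+d\eta\wedge dX=0$. By \eqref{eq:frame} and \eqref{eq:eom}, this says that
$$
\sum_{A,C}\left[-\Big(\frac{\p\xi_C}{\p X^A}+\frac{\p\xi_A}{\p X^C}\Big)+\Big(\frac{\p\eta_C}{\p X^A}-\frac{\p\eta_A}{\p X^C}\Big)\right]e^A\bar e^{\,C}=0.
$$
The products $e^A\bar e^{\,C}$ are linearly independent, so the symmetric and the antisymmetric parts of the bracket both vanish. Hence $\eta\cdot dX$ is the differential of a polynomial in $X$, and $\xi$ is a Killing field. Thus $\xi=0$ if $m\ge2$, and $\xi=MX$ with $M\in\fg[[\eps]]$ if $m=1$. Subtracting $\eta\cdot dX$ and, for $m=1$, the corresponding combination of the currents \eqref{eq:angular}, we lower the degree of $j$.
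\end{proof}

\subsection{Two examples}

In both examples $D=N+2$.

\begin{corollary}
Let $R$ be the scalar curvature of the induced metric, and let $\Psi\in1+x\C[[x]]$. The action $\Psi(\eps^2R)\lambda_0$ has a conservation law independent of the Poincar\'e currents if and only if $\Psi$ is affine.
\end{corollary}
\begin{proof}
The form $R\lambda_0$ is a multiple of the differential of the Levi-Civita connection form, so it lies in $d\Omega^1$ and can be dropped. On shell, $R$ is a nonzero multiple of
$$
g^{-1}\p\bp\log g=-J'\cdot\bJ'+\ldots.
$$
So the term of $R^m\lambda_0$ with the fewest factors is a nonzero multiple of $(J'\cdot\bJ')^m\,\theta\wedge\bth$. For $m\ge2$, the monomials of degree $m$ in $J'$ have linearly independent variational derivatives. Hence $[R^m\lambda_0]\ne0$. If $\Psi$ is not affine, Theorem~\ref{thm:first} shows that the action is not equivalent to $\lambda_0$. The claim now follows from Theorems~\ref{thm:main} and~\ref{thm:poincare}.
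\end{proof}

The second example is the Polchinski--Strominger term \cite{PS91}, written in the null frame and regarded as a classical correction. It plays the role of the correction considered in \cite{AK13}.

\begin{corollary}
Let $D\ge4$ and $\lambda_2:=\p\log g\;\bp\log g\;\theta\wedge\bth$. If a translation invariant current of $\lambda_0+\eps^2\lambda_2$ is conserved modulo $\eps^3$, then the class of its leading term is a linear combination of the components of $p_0$ and $dX$.
\end{corollary}
\begin{proof}
Since $\delta_{MX}\lambda_0=0$, on shell we have $\delta_{MX}\log g=-\mu-\bar\mu$, and therefore
$$
\delta_{MX}\lambda_2=-d\mu\wedge d\log g-d\log g\wedge d\bar\mu.
$$
This form is exact. By \eqref{eq:variation}, a correction of order $\eps^2$ to $MX$ makes the action Lorentz invariant modulo $\eps^3$. The term of $[\lambda_2]$ with the fewest factors is
$$
2\sum_{i<l}(J^i)'J^l\otimes\bJ^i(\bJ^l)',
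$$
which is nonzero for $N\ge2$. So Theorem~\ref{thm:first} applies.
\end{proof}

\medskip

\noindent{\bf Conclusions and future directions.} Without additional massless fields, the classification of classically integrable effective strings is complete in every dimension, in the sense of local conservation laws of formal derivative expansions. With additional scalars, two cases are not covered here. The first is $D=3$, where $\C^{D-2}$ contains no nonzero null vector and the argument of Section~\ref{sec:centralizer} does not apply. The second is that of a leading Lagrangian other than the area form of $\M$, which Lorentz invariance permits once additional scalars are present. It would also be interesting to find a quantum version of Theorem~\ref{thm:centralizer}. Such a result could replace the assumption of elastic scattering in \cite{CDGMS15,DG16} by the existence of one higher charge.

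\end{document}
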